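\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{tikz}

\allowdisplaybreaks

\newcommand{\mwnwtie}{MWNW$^\text{tie}$}
\newcommand{\mnwtie}{MNW$^\text{tie}$}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand*\circled[1]{\tikz[baseline=(char.base)]{
            \node[shape=circle,draw,inner sep=2pt] (char) {#1};}}

\begin{document}

\title{On Monotone and Strategyproof Rules for \\ Binary and Matroid-Rank Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On Monotone and Strategyproof Rules}
\institute{}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods to agents with arbitrary entitlements.
Under binary valuations, and more generally matroid-rank valuations, the maximum weighted Nash welfare rule is known to be resource-monotone, population-monotone, and group-strategyproof.
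We extend this theorem to an exact characterization.
Among rules that prescribe the agents' utilities and leave the remaining ties open, the Pareto-optimal and neutral rules with these properties are precisely those that hand out units of utility greedily in a fixed priority order.
With a fairness axiom, we obtain characterizations of maximum Nash welfare and its weighted variants for any number of agents.
We also show that the characterization fails for rules that control the remaining ties, that no larger class of valuations with binary marginals admits such rules, and that with three or more agents, strong group-strategyproofness is incompatible with fairness and Pareto-optimality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A rule for dividing indivisible goods should be fair and efficient, respond sensibly when goods or agents are added, and give the agents no reason to lie.
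Under additive valuations, these goals conflict.
The \emph{maximum Nash welfare (MNW)} rule is Pareto-optimal and \emph{envy-free up to one good (EF1)}~\cite{caragiannis}, but no rule with these two properties is \emph{resource-monotone} or \emph{population-monotone}~\cite{kawase}.

The conflict disappears under \emph{binary} valuations, where each agent simply approves some of the goods.
Halpern et al.~\cite{halpern} showed that MNW with lexicographic tie-breaking, \mnwtie{}, is \emph{group-strategyproof} in this domain.
Suksompong and Teh~\cite{st22} considered agents with weights, and proved that the corresponding version of \emph{maximum weighted Nash welfare}, \mwnwtie{}, is resource- and population-monotone, group-strategyproof, and computable in polynomial time.
For the larger class of \emph{matroid-rank} valuations, strategyproofness and group-strategyproofness were established in the unweighted case by Babaioff et al.~\cite{bef} and Barman and Verma~\cite{bv}, respectively, while Viswanathan and Zick~\cite{vz} gave a strategyproof greedy algorithm for a broad family of objectives.
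To our knowledge, the strongest extension of the theorem in~\cite{st22} is again due to Suksompong and Teh~\cite{st23}: under matroid-rank valuations, all four properties hold for every weighted additive welfarist rule with a concave function.

These results provide sufficient conditions, and the question of an axiomatic characterization was left open in~\cite{st22}.
Brandl et al.~\cite{brandl} recently addressed it for equal weights and binary valuations.
They characterized MNW by EF1, strategyproofness, neutrality, minimal completeness, and a new axiom called \emph{invariance under disapproving unassigned goods}.
For two agents, they showed that the new axiom can be replaced by non-redundancy and resource-monotonicity.
We are not aware of a characterization for unequal weights or for matroid-rank valuations.

\subsection{Our Contributions}

The rules in~\cite{st22,st23} determine every agent's utility, and may return any non-redundant allocation that yields these utilities; their guarantees hold whichever allocation is returned.
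We use the word \emph{rule} in this sense, and speak of a \emph{resolute rule} when a single allocation is prescribed, as in~\cite{brandl}.
\begin{itemize}
\item First, we determine all neutral and Pareto-optimal rules for which the theorem of~\cite{st22} holds, under binary as well as matroid-rank valuations (Theorems~\ref{thm:priority} and~\ref{thm:main}).
They are the \emph{priority rules}, which rank all requests of the form ``the $a$th unit of utility for agent $i$'' and grant them greedily.
This class contains the rules of~\cite{halpern,st22,st23}.
Our proof shows that, for neutral and Pareto-optimal rules that ignore unvalued goods, population-monotonicity and individual strategyproofness already imply resource-monotonicity and group-strategyproofness.
\item Second, we show that a fairness axiom can replace both neutrality and population-monotonicity (Theorem~\ref{thm:fair}).
In particular, for any number of agents, every EF1, Pareto-optimal, strategyproof, and resource-monotone rule maximizes Nash welfare.
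Analogous statements hold with weights.
\item Third, we prove that these characterizations are false for resolute rules (Theorem~\ref{thm:resolute}).
With four or more agents, there is a resolute rule that satisfies all of the above axioms and does not maximize Nash welfare.
\item Finally, we answer two further questions from~\cite{st22}.
With three or more agents, Pareto-optimality and \emph{strong} group-strategyproofness make some agent a dictator over at least a $1/n$ fraction of the goods, where $n$ is the number of agents (Theorem~\ref{thm:strong}).
Moreover, among valuations with binary marginals, the matroid-rank domain cannot be enlarged (Theorem~\ref{thm:domain}).
\end{itemize}
Priority rules are not themselves new.
They are instances of the matroid greedy algorithm and are essentially the rules computed in~\cite{vz}; for identical goods, such orders are familiar from apportionment and rationing~\cite{by,ms}.
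Our main contribution is that there are no other rules.

\section{Preliminaries}
\label{sec:prelim}

Let $\mathcal{N}=\{1,2,\dots\}$ be a finite or infinite set of potential agents, and assume an infinite supply of potential goods.
Each agent $i$ has a \emph{weight} $w_i>0$.
Since none of our axioms changes a weight, we regard the weights as fixed, and rules may depend on them arbitrarily.
An \emph{instance} $\I$ consists of a set $N\subseteq\mathcal{N}$ of $n$ agents, a set $G$ of $m$ goods, and a valuation $v_i$ on the subsets of $G$ for each $i\in N$, with $v_i(\emptyset)=0$.
A valuation is \emph{matroid-rank} if it is submodular and all marginal values are $0$ or $1$.
It is \emph{binary} if $v_i(H)=|H\cap V_i|$ for some set $V_i$ of \emph{approved} goods; we then write $V(U)=\bigcup_{i\in U}V_i$.
All results in Sections~\ref{sec:prelim}--\ref{sec:char} hold both for the domain of binary valuations and for the domain of matroid-rank valuations.

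An \emph{allocation} $\A=(A_i)_{i\in N}$ consists of disjoint subsets of $G$.
It is \emph{non-redundant} if $v_i(A_i)=|A_i|$ for all $i$.
A vector $y\in\mathbb{Z}_{\ge0}^N$ is \emph{feasible} if $y=(v_i(A_i))_{i\in N}$ for some allocation, which can be taken to be non-redundant.
Feasibility is preserved when coordinates are decreased, and the maximal feasible vectors are called \emph{Pareto-optimal}.
We write $y(U)=\sum_{i\in U}y_i$ and denote the $i$th unit vector by $e_i$.

\begin{definition}[Rule]
A \emph{rule} assigns a feasible vector $u(\I)$ to each instance $\I$, and \emph{may return} any non-redundant allocation with utility vector $u(\I)$.
The rule is
\begin{itemize}
\item \emph{Pareto-optimal} if $u(\I)$ is always Pareto-optimal;
\item \emph{neutral} if renaming the goods never changes $u(\I)$;
\item \emph{resource-monotone} if adding a good never lowers an agent's utility;
\item \emph{population-monotone} if removing an agent never lowers the utility of a remaining agent;
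\item \emph{group-strategyproof} if, whenever $\I'$ differs from $\I$ only in the valuations of a nonempty set of agents $S$ and the rule may return $\A'$ on $\I'$, some $i\in S$ has $v_i(A'_i)\le u_i(\I)$, where $v_i$ is her valuation in $\I$;
\item \emph{strategyproof} if the previous condition holds for $|S|=1$.
\end{itemize}
\end{definition}

A good is \emph{unvalued} if all of its marginal values are $0$ for all agents.
A rule \emph{ignores unvalued goods} if adding such a good never changes the utility vector.
This property follows from Pareto-optimality and resource-monotonicity.

A \emph{slot} is a pair $(i,a)$ consisting of an agent $i$ and a positive integer $a$.
A vector $y$ \emph{fills} this slot if $y_i\ge a$.
Within an instance, we consider only the slots with $i\in N$ and $a\le M$, where $M>m$ is an integer whose choice is immaterial.

For $c\in\mathbb{Z}_{\ge0}^N$ and $H\subseteq G$, let $R(c,H)$ be the maximum of $y(N)$ over all $y\le c$ that are feasible using only the goods in $H$.
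For $U\subseteq N$, let $\rho(U)$ be the maximum of $y(U)$ over all feasible $y$.
The matroid union theorem~\cite[Ch.~42]{schrijver} gives
\begin{align}
R(c,H)&=\min_{X\subseteq H}\Big(|H\setminus X|+\sum_{i\in N}\min\{c_i,v_i(X)\}\Big),\label{eq:R}\\
\rho(U)&=\min_{X\subseteq G}\Big(|G\setminus X|+\sum_{i\in U}v_i(X)\Big).\label{eq:rho}
\end{align}
Under binary valuations, $\rho(U)=|V(U)|$.
A set $U$ is \emph{tight} for a feasible vector $y$ if $y(U)=\rho(U)$.
The next lemma collects standard facts about polymatroids.

\begin{lemma}\label{lem:poly}
The following hold in every instance.
\begin{enumerate}[(a)]
\item A vector $y$ is feasible if and only if $y(U)\le\rho(U)$ for all $U\subseteq N$.
The tight sets of a feasible vector are closed under union and intersection.
\item Call a set of slots independent if the vector counting each agent's slots in the set is feasible.
This defines a matroid.
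In particular, all Pareto-optimal vectors have the same sum.
\item If $y$ and $z$ are Pareto-optimal, then $z-y$ is a sum of vectors $e_j-e_k$ such that $z_j>y_j$, $z_k<y_k$, and $y+e_j-e_k$ is feasible.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $y$ is feasible if and only if $R(y,G)\ge y(N)$.
By (\ref{eq:R}) and (\ref{eq:rho}), this is equivalent to the inequalities in (a).
If $X$ and $X'$ attain the minimum in (\ref{eq:rho}) for $U$ and $U'$, then using $X\cup X'$ for $U\cap U'$ and $X\cap X'$ for $U\cup U'$ shows that $\rho$ is submodular.
This implies the claim on tight sets.

For (b), let $y,z$ be feasible with $z(N)>y(N)$, and let $U$ be the largest tight set for $y$.
Since $z(U)\le y(U)$, some $i\notin U$ has $z_i>y_i$, and $y+e_i$ is feasible by (a).
This is the augmentation property.

For (c), we use Brualdi's theorem~\cite{brualdi}: for any bases $F,F'$ of a matroid, there is a bijection $\sigma:F'\setminus F\to F\setminus F'$ such that $(F\setminus\{\sigma(s)\})\cup\{s\}$ is a basis for each $s\in F'\setminus F$.
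Apply it to the sets of slots filled by $y$ and $z$. \hfill $\square$
\end{proof}

By (a), if $y$ is feasible, then $y+e_j$ is infeasible exactly when some tight set contains $j$.
If also $y_k\ge1$, then $y+e_j-e_k$ is infeasible exactly when some tight set contains $j$ but not $k$.

\begin{definition}[Priority rule]
A \emph{priority order} is a strict linear order $\succ$ on the slots of all potential agents such that $(i,a)\succ(i,a+1)$ for all $i$ and $a$.
Its \emph{priority rule} starts with $d=0$ and scans the slots of the instance from highest to lowest.
A slot of agent $i$ is \emph{accepted} if $d+e_i$ is feasible, in which case $d$ is replaced by $d+e_i$; otherwise it is \emph{rejected}.
The rule outputs the final vector.
\end{definition}

Once a slot is rejected, so are all later slots of the same agent, and hence the output fills exactly the accepted slots.
By Lemma~\ref{lem:poly}(b), a slot is accepted if and only if it is not spanned by the slots scanned before it.

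\begin{lemma}\label{lem:greedy}
Let $y$ be the output of the priority rule for $\succ$.
\begin{enumerate}[(a)]
\item For every feasible $z\ne y$, the highest slot filled by exactly one of $y$ and $z$ is filled by $y$.
\item The vector $y$ is the unique Pareto-optimal vector such that $(k,y_k)\succ(j,y_j+1)$ whenever $j\ne k$ and $y+e_j-e_k$ is feasible.
\end{enumerate}
\end{lemma}
\begin{proof}
If the slot in (a) were filled by $z$, it would have been accepted.
This proves (a), which implies that $y$ has the properties in (b).
Suppose that $z\ne y$ has them as well.
By (a), the highest slot on which the two vectors differ is $(j,z_j+1)$ for some $j$ with $y_j>z_j$.
By Lemma~\ref{lem:poly}(c), $z+e_j-e_k$ is feasible for some $k$ with $y_k<z_k$.
Then $(k,z_k)$ is a higher slot on which they differ, a contradiction. \hfill $\square$
\end{proof}

To relate priority rules to welfare maximization, suppose that each agent $i$ has \emph{scores} $\varphi_i(1)\ge\varphi_i(2)\ge\cdots$ in $(0,\infty]$, one for each of her slots.
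The \emph{$\varphi$-welfare} of a vector is the pair consisting of the number of filled slots with infinite score and the total score of the other filled slots.
Such pairs are compared lexicographically.
For
\begin{equation}\label{eq:nash}
\varphi_i(1)=\infty\quad\text{and}\quad\varphi_i(a)=w_i\ln\frac{a}{a-1}\quad(a\ge2),
\end{equation}
this is the weighted Nash welfare objective: first the number of agents with positive utility, then the weighted product of their utilities.

Order the slots by decreasing score, breaking ties in favor of smaller $i$ and then smaller $a$.
The lexicographically largest maximizer of $\varphi$-welfare is Pareto-optimal and cannot be improved by a transfer $e_j-e_k$, so by Lemma~\ref{lem:greedy}(b) it is the output of the priority rule.
Thus \mwnwtie{} is a priority rule.
The same argument applies to the rules of~\cite{st23}, which have $\varphi_i(a)=w_i(f(a)-f(a-1))$ for a concave, strictly increasing function $f$.

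\section{Monotonicity and Group-strategyproofness}
\label{sec:priority}

In this section, we extend the guarantees of~\cite{st22,st23} to all priority rules.
We state the key lemma for two orders, since Section~\ref{sec:resolute} needs it in this form.

\begin{lemma}\label{lem:lie}
Let $\succ$ and $\succ'$ be priority orders with a common initial segment $L$, ordered in the same way.
Let $\I'$ differ from $\I$ only in the valuations of the agents in $S$.
Suppose that the rule for $\succ$ outputs $y$ on $\I$, that the rule for $\succ'$ may return $\A'$ on $\I'$, and that $v_i(A'_i)>y_i$ for all $i\in S$.
Then the two runs accept the same slots of $L$.
\end{lemma}
\begin{proof}
Suppose not.
Consider the first slot on which the runs disagree, let $j$ be its agent, and let $d$ be the common vector just before it is scanned.
For all $i\in S$,
\begin{equation}\label{eq:gain}
|A'_i|\ge v_i(A'_i)\ge y_i+1\ge d_i+1.
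\end{equation}
If the slot is accepted in $\I'$, then $v_i(A'_i)=|A'_i|\ge(d+e_j)_i$ for all $i\notin S$.
Together with (\ref{eq:gain}), this shows that $d+e_j$ is feasible in $\I$, so the slot is accepted there too.

If the slot is rejected in $\I'$, then some set $U\ni j$ is tight for $d$ in $\I'$.
Hence $|A'_i|=d_i$ for all $i\in U$, and (\ref{eq:gain}) gives $U\cap S=\emptyset$.
Thus $U$ is also tight for $d$ in $\I$, and the slot is rejected there too.
Both cases are contradictory. \hfill $\square$
\end{proof}

\begin{theorem}\label{thm:priority}
Every priority rule is Pareto-optimal, neutral, resource-monotone, population-monotone, and group-strategyproof.
It can be computed in polynomial time, given oracles for the valuations and for comparing slots.
\end{theorem}
\begin{proof}
Neutrality is clear, and Pareto-optimality is part of Lemma~\ref{lem:greedy}.
The rule performs $O(mn)$ feasibility tests, each of which is a matroid partition problem and can be solved in polynomial time~\cite[Ch.~42]{schrijver}.
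If all members of a group gained by misreporting, Lemma~\ref{lem:lie} with ${\succ'}={\succ}$ would give $|A'_i|=y_i$ for all $i$, contradicting $v_i(A'_i)>y_i$.

For monotonicity, we claim that
\begin{equation}\label{eq:sub}
R(c\wedge c',H\cup H')+R(c\vee c',H\cap H')\le R(c,H)+R(c',H'),
\end{equation}
where $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum.
Let $X$ and $X'$ attain the minima in (\ref{eq:R}) for the two terms on the right, and use $X\cup X'$ and $X\cap X'$ for the two terms on the left.
The cardinality terms have the same sum on both sides.
By symmetry, it remains to check that if $c_i\le c'_i$, then
\begin{multline*}
\min\{c_i,v_i(X\cup X')\}+\min\{c'_i,v_i(X\cap X')\}\\
\le\min\{c_i,v_i(X)\}+\min\{c'_i,v_i(X')\}.
\end{multline*}
If $v_i(X)\ge c_i$, this holds term by term.
If $v_i(X)<c_i$ and $v_i(X')\ge c'_i$, the left-hand side is at most $c'_i+v_i(X)$.
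In the remaining case, it follows from the submodularity of $v_i$.

Now fix a slot of agent $i$, and let $c$ count each agent's slots up to and including this one, using the same $M$ for the instances being compared.
The slot is accepted if and only if $R(c,G)-R(c-e_i,G)=1$.
Applying (\ref{eq:sub}) to $(c-e_i,G)$ and $(c,G\cup\{g\})$ shows that this difference does not decrease when a good $g$ is added.
Removing an agent $j\ne i$ replaces $c$ by $c-c_je_j$, and applying (\ref{eq:sub}) to $(c-e_i,G)$ and $(c-c_je_j,G)$ shows that the difference does not decrease in this case either.
Hence accepted slots remain accepted. \hfill $\square$
\end{proof}

\section{Characterizations}
\label{sec:char}

We now show that Theorem~\ref{thm:priority} cannot be extended to any further rule.
We will repeatedly use the following consequence of strategyproofness.

\begin{lemma}\label{lem:keep}
Suppose that a strategyproof rule may give agent $i$ the bundle $A_i$.
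If her valuation is replaced by the binary valuation approving a set $C$, then her utility is at least $|A_i\cap C|$.
\end{lemma}
\begin{proof}
Otherwise, she would gain by reporting her former valuation. \hfill $\square$
\end{proof}

\begin{theorem}\label{thm:main}
Under binary valuations, as well as under matroid-rank valuations, the following are equivalent for any rule.
\begin{enumerate}[(i)]
\item It is a priority rule.
\item It is Pareto-optimal, neutral, resource-monotone, population-monotone, and group-strategyproof.
\item It is Pareto-optimal, neutral, population-monotone, and strategyproof, and it ignores unvalued goods.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:priority}, (i) implies (ii), and clearly (ii) implies (iii).
Consider a rule $u$ satisfying (iii).
We first extract an order from it.

For $i\ne j$, the \emph{contest} between $(i,a)$ and $(j,b)$ is the instance with agents $i,j$ and $a+b-1$ goods in which $i$ approves $a$ goods, $j$ approves $b$ goods, and exactly one good is approved by both.
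By Pareto-optimality, exactly one of the agents receives all of her approved goods, and we say that she \emph{wins}.
By neutrality, the winner does not depend on the names of the goods.
Write $(i,a)\succ(j,b)$ if $i$ wins, and write $(i,a)\succ(i,a')$ if $a<a'$.

This relation is a tournament, so it is a priority order provided that it has no cycle of length three.
No such cycle involves only one agent.
Suppose that $a<a'$ and $(i,a')\succ(j,b)$.
In the corresponding contest, let $i$ approve only $a$ of her goods, including the common one.
By Lemma~\ref{lem:keep}, she receives all of them, and deleting the unvalued goods shows that $(i,a)\succ(j,b)$.
This excludes cycles involving two agents.
For slots $(i,a),(j,b),(k,c)$ of three agents, consider the instance in which all three approve one common good and have $a-1$, $b-1$, and $c-1$ further approved goods of their own.
The agent who receives the common good keeps it when either of the others is removed, by population-monotonicity.
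She therefore wins both of her contests, and the slots do not form a cycle.

It remains to show that $u$ coincides with the priority rule for $\succ$, whose output we denote by $y$.
Suppose that they differ on an instance with agents $N$ and goods $G$.
Call a valuation profile on $N$ and $G$ \emph{bad} if $u\ne y$ at that profile.
Call an agent \emph{frozen} if her valuation is binary and she approves exactly $y_i$ goods.
Choose a bad profile that maximizes
\begin{enumerate}
\item the number of agents with binary valuations;
\item subject to that, the number of frozen agents;
\item subject to that, the total number of approvals by agents with binary valuations.
\end{enumerate}
Let $\A$ and $\B$ be non-redundant allocations with utility vectors $u$ and $y$ at this profile.
Say that agent $i$ is \emph{ahead} if $u_i>y_i$ and \emph{behind} if $u_i<y_i$.

\begin{description}
\item[Claim 1.] \emph{Every agent $k$ who is behind is frozen, so that $V_k=B_k$.}

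Replace $v_k$ by the binary valuation approving $B_k$.
Every subset $C$ of $B_k$ has $v_k(C)=|C|$.
Hence no new vector becomes feasible, and since $y$ remains feasible, the priority rule still outputs $y$ by Lemma~\ref{lem:greedy}(a).
For the same reason, strategyproofness implies that $k$ now receives at most $u_k<y_k$ goods from the rule $u$.
The new profile is therefore bad.
In it, $k$ is frozen and the status of every other agent is unchanged.
By the choice of the profile, $k$ was frozen already.

\vspace{2mm}

\item[Claim 2.] \emph{Every agent $j$ who is ahead has a binary valuation and is not frozen.}

Replace $v_j$ by the binary valuation approving $A_j$.
By Lemma~\ref{lem:keep}, the rule $u$ still gives her utility $u_j$.
The priority rule is strategyproof, so it gives her at most $y_j<u_j$.
The new profile is bad, and thus $v_j$ was binary already.
She is not frozen because $|V_j|\ge u_j>y_j$.

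\vspace{2mm}

\item[Claim 3.] \emph{If $j$ is ahead, $k$ is behind, and $y+e_j-e_k$ is feasible, then $B_k\subseteq V_j$.}

Replace $V_j$ by $V_j\cup B_k$, and let $U$ be tight for $y$ before this change.
If $j\notin U$, then $\rho(U)$ is unchanged.
If $j\in U$, then $k\in U$ because $y+e_j-e_k$ is feasible.
In that case, any newly approved good held by $j$ can be handed to $k$, whose valuation is binary and who approves it, so $\rho(U)$ is again unchanged.
Thus $y$ remains feasible and all of its tight sets remain tight.
Consequently, no increase or transfer of one unit becomes newly feasible at $y$, and the priority rule still outputs $y$ by Lemma~\ref{lem:greedy}(b).
By Lemma~\ref{lem:keep}, the rule $u$ gives $j$ at least $u_j>y_j$.
The new profile is bad and has the same binary agents and the same frozen agents, so no approval can have been added.
\end{description}

By Lemma~\ref{lem:poly}(c), $u-y$ is a nonempty sum of vectors $e_j-e_k$ to which Claim~3 applies.
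Starting from $\B$, move one good of $B_k$ to agent $j$ for each term of this sum.
The goods can be chosen distinct, as $k$ occurs in $y_k-u_k\le|B_k|$ terms.
By the three claims, the resulting allocation is non-redundant and has utility vector $u$, so the rule may return it.

Fix one term $e_j-e_k$, and let $g\in B_k$ be the good moved for it.
Let $j$ approve only $B_j\cup\{g\}$.
By Lemma~\ref{lem:keep}, her utility is $y_j+1$.
This remains true after we remove all agents other than $j$ and $k$ and then delete all unvalued goods.
Since $V_k=B_k$, what remains is the contest between $(j,y_j+1)$ and $(k,y_k)$.
Hence $(j,y_j+1)\succ(k,y_k)$.
But $y+e_j-e_k$ is feasible in the chosen profile, which contradicts Lemma~\ref{lem:greedy}(b). \hfill $\square$
\end{proof}

If two agents $i$ and $j$ both approve all of $a+b-1$ goods, a priority rule gives $i$ at least $a$ goods exactly when $(i,a)\succ(j,b)$.
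This yields the following.

\begin{corollary}\label{cor:mwnw}
A rule satisfying the conditions of Theorem~\ref{thm:main} is determined by how it divides identical goods between two agents.
In particular, \emph{\mwnwtie{}} is the only such rule that agrees with \emph{\mwnwtie{}} on these instances.
\end{corollary}

None of the five axioms in (iii) can be dropped, as the following rules for binary valuations and $|\mathcal{N}|\ge3$ show.
Allocating nothing violates only Pareto-optimality.
A serial dictatorship whose order is reversed for odd $n$ violates only population-monotonicity, and one whose order is reversed for odd $m$ only fails to ignore unvalued goods.
Splitting the goods approved by both $1$ and $2$ as evenly as possible between them (favoring agent~$1$), and giving every other approved good to its lowest-indexed approver, violates only strategyproofness.
Finally, modifying \mnwtie{} by exchanging the slots $(1,1)$ and $(2,1)$ when $V_1=V_2=\{g^*\}$, for a distinguished good $g^*$, violates only neutrality.

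Next, we turn to fairness.
Fix scores $\varphi$ with $\lim_{a\to\infty}\varphi_i(a)=0$ for each $i$.
Call an agent \emph{universal} if her valuation is binary and she approves every good.
A rule is \emph{$\varphi$-balanced} if $\varphi_j(u_j)\ge\varphi_k(u_k+1)$ whenever $j$ and $k$ are universal and $u_j\ge1$.
In other words, passing one good between two universal agents never increases the $\varphi$-welfare.

\begin{theorem}\label{thm:fair}
For any fixed set of agents, every Pareto-optimal, strategyproof, resource-monotone, and $\varphi$-balanced rule maximizes $\varphi$-welfare in every instance.
\end{theorem}
\begin{proof}
Fix $\theta\in(0,\infty]$, and let $c_i$ be the number of positive integers $a$ with $\varphi_i(a)\ge\theta$, which is finite.

We first show that if $c$ is feasible and $m=c(N)$, then the rule outputs $u=c$.
As in characterizations of the uniform rule~\cite{ching}, we change one agent at a time, using induction on the number of agents who are not universal.
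Let $\B$ be a non-redundant allocation with utility vector $c$, and let $k$ be any agent who is not universal.
If $k$ is made universal, the rule outputs $c$ by induction, and it may return $\B$.
Strategyproofness therefore gives $u_k\ge c_k$, while Lemma~\ref{lem:keep} gives $c_k\ge u_k$.
Hence $u$ and $c$ can differ only on universal agents.
By Pareto-optimality, $u(N)=c(N)$.
So if $u\ne c$, there are universal agents $j,k$ with $u_j>c_j$ and $u_k<c_k$.
Then $\varphi_j(u_j)<\theta\le\varphi_k(u_k+1)$, contradicting $\varphi$-balancedness.
This argument also covers the base case.

Now let $\I$ be any instance and $z$ any feasible vector.
Take a non-redundant allocation with utility vector $z'=z\wedge c$, and let $\I^-$ be the restriction of $\I$ to the goods that it uses.
Obtain $\I^+$ from $\I^-$ by adding, for each $i$, a set of $c_i-z'_i$ new goods whose marginal value is always $1$ for $i$ and $0$ for everyone else.
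By the previous paragraph, $u(\I^+)=c$.
Resource-monotonicity gives $u(\I^-)\le u(\I)\wedge c$, and by Pareto-optimality the coordinates of $u(\I^-)$ sum to $z'(N)$.
Therefore
\[
\sum_{i\in N}\min\{u_i(\I),c_i\}\ge\sum_{i\in N}\min\{z_i,c_i\}.
\]
That is, $u(\I)$ fills at least as many slots of score at least $\theta$ as $z$ does.
Taking $\theta=\infty$ compares the first components of their $\varphi$-welfare.
If these are equal, then integrating the difference of the two counts over $\theta\in(0,\infty)$ compares the second components. \hfill $\square$
\end{proof}

With the scores in (\ref{eq:nash}), Theorem~\ref{thm:fair} characterizes maximum weighted Nash welfare up to tie-breaking.
For other scores, balancedness follows from standard envy notions.
Recall that $\A$ is \emph{EF1} if for all $i,j$ there is $C\subseteq A_j$ with $|C|\le1$ and $v_i(A_i)\ge v_i(A_j\setminus C)$; allowing $|C|\le k$ defines \emph{EF$k$}.
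For additive valuations and $x\in[0,1]$, it is \emph{WEF$(x,1-x)$}~\cite{css} if for all $i,j$ there is $C\subseteq A_j$ with $|C|\le1$ and
\[
\frac{v_i(A_i)+(1-x)v_i(C)}{w_i}\ge\frac{v_i(A_j)-xv_i(C)}{w_j}.
\]
The scores $\varphi_i(a)=w_i/(a-x)$, where $w_i/0=\infty$, define the \emph{weighted harmonic welfare} with parameter $x$ of Montanari et al.~\cite{montanari}.

\begin{corollary}\label{cor:fair}
Consider a Pareto-optimal, strategyproof, and resource-monotone rule for any number of agents.
\begin{enumerate}[(a)]
\item Under binary or matroid-rank valuations, if the rule is EF1, then it maximizes the unweighted Nash welfare.
\item Under binary valuations, if the rule is WEF$(x,1-x)$, then it maximizes the weighted harmonic welfare with parameter $x$.
\end{enumerate}
\end{corollary}
\begin{proof}
For universal agents $j,k$ with $u_j\ge1$, EF1 gives $u_j\le u_k+1$, and WEF$(x,1-x)$ gives $(u_j-x)/w_j\le(u_k+1-x)/w_k$.
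These are the respective balancedness conditions. \hfill $\square$
\end{proof}

In both cases, the corresponding priority rules satisfy all of the hypotheses, by Theorem~\ref{thm:priority} and the fairness guarantees in~\cite{bef,montanari}.

\section{Resolute Rules}
\label{sec:resolute}

A \emph{resolute rule} maps each instance to one allocation, and our axioms apply to it with this allocation as the only one that may be returned.
Strategyproofness is then less demanding, since the rule can deter a lie through its choice of which goods the liar receives.
One might hope that Theorem~\ref{thm:main} and Corollary~\ref{cor:fair} still describe the utilities of resolute rules.
We show that they do not.

\begin{theorem}\label{thm:resolute}
Let $|\mathcal{N}|\ge4$, and let all weights be equal.
Under binary valuations, there is a resolute rule that is non-redundant, EF1, Pareto-optimal, neutral, resource-monotone, population-monotone, and group-strategyproof, but neither maximizes Nash welfare nor yields the utilities of a priority rule.
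\end{theorem}
\begin{proof}
Let $\succ$ rank the slots $(i,a)$ by increasing $a$.
For $a=1$, put agents $3$ and $4$ last, in this order; for each $a\ge2$, put agent~$3$ first; order the other agents by index.
The slots $(4,1)$ and $(3,2)$ are then consecutive, and we let $\succ'$ be obtained by exchanging them.

Call an instance \emph{sensitive} if the priority rules for $\succ$ and $\succ'$ differ on it.
Consider such an instance, and let $d$ be the vector just before the two slots are scanned.
Every other slot has the same predecessors in both orders and is therefore treated identically.
It follows that $d+e_3$ and $d+e_4$ are feasible, while $d+e_3+e_4$ is not.
Agents $3$ and $4$ receive utilities $(1,1)$ under $\succ$ and $(2,0)$ under $\succ'$, and all other utilities agree.

Let $T$ be the largest tight set for $d$, and let $X=V(T)$.
Then $3,4\notin T$, and $T$ contains every agent $i\ne4$ with $d_i=0$.
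By the maximality of $T$, every nonempty $U\subseteq N\setminus T$ satisfies
\begin{equation}\label{eq:surplus}
|V(U)\setminus X|\ge d(U)+1=|U\setminus\{4\}|+1.
\end{equation}
Call $U$ \emph{critical} if it contains $3$ and $4$ and equality holds in (\ref{eq:surplus}), so that $U\cup T$ is tight for $d+e_4$.
Some tight set for $d+e_4$ contains $3$, and it also contains $4$ since $3\notin T$.
By Lemma~\ref{lem:poly}(a), critical sets therefore exist and are closed under intersection.
Let the \emph{core} $K$ be the smallest one, and let $Z=V(K)\setminus X$, so that $|Z|=|K|$.

Under either order, the agents in $T$ receive exactly $X$ and those in $K$ receive exactly $Z$.
By (\ref{eq:surplus}) and Hall's theorem, $K\setminus\{4\}$ can be matched onto $Z\setminus\{g\}$ for any $g\in Z$.
Hence, under $\succ$ we can give agent~$4$ any prescribed good in $V_4\setminus X$, and under $\succ'$ we can give agent~$3$ any prescribed good in $V_3\setminus X$.

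Call a sensitive instance \emph{exceptional} if there are distinct goods $p,q,r$ with
\[
V_4\setminus X=\{p\},\quad V_1\setminus X=\{p,q\},\quad V_2\setminus X=\{q,r\},\quad r\in V_3,
\]
where $V_i=\emptyset$ for an absent agent.
In this case, $1,2\in K$.
Indeed, $1,2\notin T$ and $p,r\in Z$, so (\ref{eq:surplus}) gives $|Z\cup\{q\}|\ge|K\cup\{1,2\}|$.
This fails if neither agent is in $K$.
It also fails if exactly one is, because then $q\in Z$.

We can now define the rule.
In an exceptional instance, it returns an allocation of the rule for $\succ'$ in which agent~$3$ receives $r$.
In any other instance, it returns an allocation of the rule for $\succ$; if the instance is sensitive, it gives agent~$4$ a good outside $V_1\setminus V_2$ whenever $V_4\setminus X$ contains one.
This rule is non-redundant, Pareto-optimal, and neutral.

\begin{description}
\item[EF1.]
Suppose that agent $i$ approves at least $u_i+2$ goods in $A_j$.
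By Lemma~\ref{lem:greedy}(b), the slot $(j,u_j)$ precedes $(i,u_i+1)$ in the order used, although $u_j\ge u_i+2$.
So the instance is exceptional, $j=3$, and $i=4$.
But agent~$3$ has two goods, and agent~$4$ does not approve $r$, a contradiction.

\vspace{2mm}

\item[Monotonicity.]
Let $\I'$ arise from $\I$ by adding a good or removing an agent, and use primes for the objects associated with $\I'$.
By Theorem~\ref{thm:priority}, it suffices to show that both outcomes come from the same priority rule.
This is clear unless both instances are sensitive, so assume that they are.

For $U\subseteq N\setminus\{3,4\}$, let $\delta(U)=|U|-|V(U)|$.
Since $\delta(U)\le|U|-d(U)$, the maximizers of $\delta$ are the tight sets containing every $i\ne4$ with $d_i=0$, and $T$ is the largest of them.
By the supermodularity of $\delta$ and the way $\I'$ arises,
\[
\delta(T\cup T')-\delta(T)\ge\delta(T')-\delta(T\cap T')\ge\delta'(T')-\delta'(T\cap T')\ge0.
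\]
Hence $T'\subseteq T$ and $X'\subseteq X^+$, where $X^+$ is $X$ together with the new good, if there is one.

Let $P=K'\setminus T$ and $Q=K'\cap T$.
By (\ref{eq:surplus}) in $\I$, the set $V(P)\setminus X\subseteq Z'\setminus X^+$ has at least $|P|$ elements.
If $Q\ne\emptyset$, then by (\ref{eq:surplus}) in $\I'$, the set $V'(Q)\setminus X'\subseteq Z'\cap X^+$ has more than $|Q|$ elements, contradicting $|Z'|=|K'|$.
Thus $Q=\emptyset$ and $Z'=V(K')\setminus X$.
This means that $K'$ is critical in $\I$, so $K\subseteq K'$.
Since $V'(K)\setminus X'\subseteq Z'$ avoids $X^+$, it is contained in $Z$, and $K$ is critical in $\I'$.
Therefore $K=K'$ and $Z=Z'$, and $V_i\setminus X=V'_i\setminus X'$ for all $i\in K$.
As the core of an exceptional instance contains agents $1,2,3,4$, either both instances are exceptional or neither is.

\vspace{2mm}

\item[Group-strategyproofness.]
Suppose that all members of $S$ gain by changing $\I$ to $\I'$, where $\A'$ is returned.
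By Theorem~\ref{thm:priority}, both instances are sensitive and exactly one is exceptional.
By Lemma~\ref{lem:lie}, they have the same vector $d$.
Moreover, $v_i(A'_i)\ge d_i$ for all $i$, with strict inequality for $i\in S$.
So a set that meets $S$ is tight for $d$ in neither instance.
Hence $T=T'$ and $X=X'$, and $\A'$ gives $X$ to the agents in $T$.

Suppose that $\I$ is exceptional.
As the rule for $\succ$ is group-strategyproof, some member of $S$ obtains no more than her utility under $\succ$ in $\I$.
She obtains more than her utility under $\succ'$, so she is agent~$4$.
The agents in $K$ truly approve only $d(K)+1$ goods outside $X$, so no other agent in $K$ belongs to $S$.
In particular, agents $1,2,3$ are truthful.
Since $\I'$ is sensitive but not exceptional, $V'_4\setminus X$ contains a good other than $p$.
The rule therefore gives agent~$4$ a single good outside $X\cup\{p\}$, which she does not truly approve, a contradiction.

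Suppose that $\I'$ is exceptional.
The same argument with $\succ'$ shows that $3\in S$.
Each agent $i\in\{1,2,4\}$ receives exactly $d_i$ goods in $\A'$, so she is not in $S$.
Agent~$3$ has utility $1$ in $\I$, so she truly approves both goods in $A'_3$, including $r$.
But then $\I$ is exceptional as well, a contradiction.
\end{description}

Finally, the following instance is exceptional, and the circled allocation is returned.
\begin{center}
\begin{tabular}{ c | c c c c }
 & $p$ & $q$ & $r$ & $s$ \\
\hline
$1$ & \circled{1} & 1 & 0 & 0 \\
$2$ & 0 & \circled{1} & 1 & 0 \\
$3$ & 0 & 0 & \circled{1} & \circled{1} \\
$4$ & 1 & 0 & 0 & 0 \\
\end{tabular}
\end{center}
Since $(1,1,1,1)$ is feasible, Nash welfare is not maximized.
A priority rule with this output would rank $(3,2)$ above $(4,1)$, whereas agent~$4$ wins the contest between these slots under our rule. \hfill $\square$
\end{proof}

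The last instance remains exceptional when agents who approve nothing are added.
Hence, the two-agent characterization of Brandl et al.~\cite{brandl} does not extend to any $n\ge4$, even with population-monotonicity and group-strategyproofness as additional axioms.

\section{Strong Group-strategyproofness and Larger Domains}
\label{sec:limits}

In this section, we ask whether Theorem~\ref{thm:priority} could have a stronger conclusion or a larger domain.
Our negative answers hold for all resolute rules, without neutrality or non-redundancy, and therefore also for all rules.

A resolute rule is \emph{strongly group-strategyproof} if no group can misreport so that none of its members loses and at least one gains; some members may report truthfully.
Suksompong and Teh~\cite{st22} showed that \mnwtie{} fails this property and asked whether it is compatible with fairness or monotonicity.

\begin{theorem}\label{thm:strong}
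Fix $N$ with $n\ge3$ and a set $G$ of $m$ goods.
Under binary valuations, for every Pareto-optimal and strongly group-strategyproof resolute rule, there is a partition $(G_i)_{i\in N}$ of $G$ such that agent $i$ receives all of $V_i$ whenever $V_i\subseteq G_i$, regardless of the other reports.
In particular, the rule is not EF$k$ if $m>kn$.
\end{theorem}
\begin{proof}
By Pareto-optimality, every approved good goes to an agent who approves it.
Moreover, when an agent changes her report to $\emptyset$, no other agent loses: otherwise an agent who truly approves nothing could help another at no cost.
We refer to this change as a \emph{withdrawal}.

Let $G_i$ consist of the goods $g$ that go to $i$ when all agents report $\{g\}$.
Suppose that the claim fails for $i$, and let $C\subseteq G_i$ be a smallest set for which it fails.
At some profile where $i$ reports $C$, another agent $j$ receives a good $g\in C$.
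By strategyproofness, $j$ still receives $g$ when she reports $\{g\}$, and this persists after all agents other than $i$ and $j$ withdraw.
If $C=\{g\}$, the same profile arises by withdrawals from the one where everybody reports $\{g\}$, so $i$ receives $g$, a contradiction.
Hence there is $h\in C\setminus\{g\}$.

Take a third agent $\ell$, and consider the profile where $i,j,\ell$ approve $C,\{g\},\{h\}$, respectively, and all others approve nothing.
Agent $i$ has utility at most $|C|-1$, as she does not lose when $\ell$ withdraws.
By the minimality of $C$, she can secure $C\setminus\{g\}$ or $C\setminus\{h\}$ by reporting that set.
Her utility is thus exactly $|C|-1$, and she receives exactly one of $g$ and $h$.
If she receives $g$, reporting $C\setminus\{g\}$ preserves her utility and raises that of $j$.
If she receives $h$, reporting $C\setminus\{h\}$ preserves her utility and raises that of $\ell$.
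Both cases violate strong group-strategyproofness.

If $m>kn$, then $|G_i|>k$ for some $i$.
When all agents approve exactly $G_i$, agent $i$ receives all of it, which violates EF$k$. \hfill $\square$
\end{proof}

The assumption $n\ge3$ is necessary, since for two agents, Pareto-optimality and strategyproofness imply strong group-strategyproofness.
Furthermore, every partition can occur.
To see this, fix an order of the agents for each good, and give the good to its first approver.
If a member of a lying group obtains a good that she truly approves, then truthful reporting would also have given this good to a member who approves it.
Hence no group can increase its total utility.
These rules are also resource- and population-monotone.
Given Pareto-optimality, strong group-strategyproofness is therefore compatible with monotonicity, but not with fairness.

For our last result, a \emph{domain} is a class of valuations that contains all binary valuations and is closed under renaming goods, deleting goods, and adding goods whose marginal value is always zero.

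\begin{theorem}\label{thm:domain}
Suppose that a domain admits a Pareto-optimal and strategyproof resolute rule for two agents.
\begin{enumerate}[(a)]
\item If the rule is resource-monotone, then every valuation in the domain whose marginal values lie in $\{0,1\}$ is matroid-rank.
\item If the rule is EF1, then every nonnegative additive valuation in the domain is a multiple of a binary valuation.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), let $v$ have marginal values in $\{0,1\}$ and fail to be submodular.
Then there are a set $D$ and distinct goods $g,h\notin D$ with
\[
v(D\cup\{g\})+v(D\cup\{h\})<v(D)+v(C),\quad\text{where } C=D\cup\{g,h\}.
\]
Writing $t=v(D)$, this forces $v(D\cup\{g\})=v(D\cup\{h\})=t$ and $v(C)=t+1$.
Let $s=|C|$, and let both agents approve a set $G$ of $2s$ goods.
One of them, say agent~$1$, receives at least $s$ goods.
Rename the goods of $v$ so that $C$ is contained in her bundle.

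By strategyproofness, agent~$1$ receives $C$ when she approves only $C$, and agent~$2$ then has utility $s$.
Now let agent~$2$ approve $(G\setminus C)\cup\{g\}$.
She receives $G\setminus C$ by Pareto-optimality, so by strategyproofness she does not receive $g$.
Hence agent~$1$ still receives $C$.
Next, give agent~$1$ the valuation $H\mapsto v(H\cap C)$.
By strategyproofness, her utility is $t+1$, so she receives $g$ and agent~$2$ has utility at most $s$.
If $h$ is deleted, the agents can simultaneously attain their maximum utilities $t$ and $s+1$, and Pareto-optimality forces this outcome.
Thus adding $h$ hurts agent~$2$, a contradiction.

For (b), suppose that some additive valuation in the domain assigns different positive values to two goods.
Fix three goods, and for each of them consider the profile where both agents approve only that good.
One agent, say agent~$1$, wins two of the goods, $g$ and $h$.
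Let agent~$2$ approve $\{g\}$, and let agent~$1$ have an additive valuation with $v_1(\{g\})>v_1(\{h\})>0$ and value $0$ for the third good.
She receives $g$ by strategyproofness and $h$ by Pareto-optimality.
By strategyproofness, she then also receives both goods when she approves $\{g,h\}$.
Symmetrically, she receives both when she approves $\{g,h\}$ and agent~$2$ approves $\{h\}$.
Strategyproofness for agent~$2$ now implies that she receives neither good when both agents approve $\{g,h\}$, contradicting EF1. \hfill $\square$
\end{proof}

Related impossibilities for particular classes of valuations were shown by Babaioff et al.~\cite{bef}.

\section{Conclusion and Future Work}
\label{sec:conclusion}

We have determined the reach of the monotonicity and group-strategyproofness theorem for \mwnwtie{}.
Among Pareto-optimal and neutral rules, it holds exactly for the priority rules.
Among valuations with binary marginals, it extends to matroid-rank valuations and no further.
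With three or more agents, its incentive guarantee cannot be strengthened to strong group-strategyproofness by any Pareto-optimal rule with bounded envy.

Some questions remain open.
\begin{itemize}
\item Theorem~\ref{thm:resolute} shows that resolute rules form a richer class, but we have not characterized this class.
We also do not know whether a rule of that kind exists when $|\mathcal{N}|=3$.
\item Theorem~\ref{thm:fair} uses resource-monotonicity, whereas Theorem~\ref{thm:main} relies on population-monotonicity and neutrality.
Can resource-monotonicity be replaced by population-monotonicity alone in Theorem~\ref{thm:fair}?
\end{itemize}

\end{document}
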